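\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\VolB}{VolB}

\title{\bf A short proof of local geometric control\\ in 3D Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon and Topping showed that under three-dimensional Ricci flow, a ball that
starts with lower bounds on its Ricci curvature and volume keeps bounds of both
kinds for a uniform time, and that its curvature decays like $C/t$. We give a
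short proof of their theorem. The volume bound, previously the longest part, is
derived from an elementary $L^1$ estimate for the scalar curvature, obtained by
averaging the second variation inequality over the geodesic flow. The Ricci
bound comes from one application of the scalar maximum principle. The proof also
shows that at least half of the initial volume bound survives, as Simon and
Topping expected.
\end{abstract}

\tableofcontents

\section{Statement of the main result}

Perelman's pseudolocality theorem \cite[\S10]{P1} says that an almost Euclidean
region of a Ricci flow $\partial_t g=-2\Ric$ cannot develop large curvature
quickly, whatever happens elsewhere. Simon and Topping \cite{ST1} discovered that
in dimension three the region may be far from Euclidean. Any lower bound on its
Ricci curvature will do, together with any positive lower bound on its volume.
The purpose of this paper is to give a short proof of their result
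\cite[Theorem 1.1]{ST1}. We write $\VolB_g(x,r)$ for the $g$-volume of the ball
$B_g(x,r)$.

\begin{thm}[Main theorem]\label{main}
Let $(M^3,g(t))$, $t\in[0,T)$, be a complete Ricci flow with bounded curvature.
Let $x_0\in M$ and $v_0,K,\sigma>0$, and assume that
\[
\VolB_{g(0)}(x_0,1)\geq v_0,\qquad
\Ric_{g(0)}\geq -K\quad\text{on }B_{g(0)}(x_0,1+\sigma).
\]
Then there are positive constants $\tilde T$, $\tilde K$ and $c_0$, depending
only on $v_0$, $K$ and $\sigma$, such that whenever $0<t<\min\{T,\tilde T\}$,
\begin{enumerate}
\item $\VolB_{g(t)}(x_0,1)\geq v_0/2$,
\item $\Ric_{g(t)}\geq-\tilde K$ on $B_{g(t)}(x_0,1)$,
\item $|\Rm|_{g(t)}\leq c_0/t$ on $B_{g(t)}(x_0,1)$.
\end{enumerate}
The same three estimates hold with $B_{g(0)}(x_0,1)$ in place of
$B_{g(t)}(x_0,1)$, the volume still being measured by $g(t)$.
\end{thm}

In \cite{ST1} the first conclusion has an unspecified constant
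$\tilde v_0(v_0,K)>0$ in place of $v_0/2$. The authors remark that $v_0/2$ should
be attainable, for instance by extending Cheeger--Colding--Naber theory. Here it
comes directly from the proof.

A global version of the theorem was proved earlier by Simon \cite{Simon}, and
Hochard \cite{Hochard} independently obtained local $C/t$ decay. In the proofs
known to us, the volume bound comes either from the volume convergence theorem of
Colding and Cheeger--Colding \cite{CC}, or from the covering and dimension
reduction argument of \cite[\S11]{ST1}. The local Ricci bound comes either from
the double bootstrap of \cite[\S9]{ST1}, or from the heat kernel method of Bamler,
Cabezas-Rivas and Wilking \cite{BCRW}, localised by Hochard \cite{HochardThesis}
and by Lee and Tam \cite{LT}. We use none of these arguments, and we need no
search for points of almost maximal curvature. We do rely on Perelman's theorems
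on pseudolocality and on $\kappa$-solutions, as \cite{ST1} does. The results that
we quote are stated at the end of Section \ref{ingredients}, and no lemma of
\cite{ST1} is among them.

\begin{rmk}
The bounded curvature hypothesis is the one under which we quote pseudolocality.
Huang and Peng \cite{HP} have recently given pseudolocality theorems for complete
flows without it. We do not pursue that direction.
\end{rmk}

Manifolds are connected and have no boundary, and metrics and flows are smooth.
We take $|\Rm|$ to be the largest absolute value of a sectional curvature; another
norm would only change constants. Thus $|\Rm|\leq Q$ implies that the eigenvalues
of $\Ric$ lie in $[-2Q,2Q]$, and that the scalar curvature satisfies
$|\Sc|\leq 6Q$.

\section{Ingredients in the proof of the main theorem}\label{ingredients}

Our constants will not depend on $T$, so it is enough to work on closed time
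intervals. From now on, a \emph{flow} is a complete Ricci flow $(M^3,g(t))$,
$t\in[0,T]$, with bounded curvature. A subscript $t$, as in $B_t$, $d_t$, $\Vol_t$
and $\VolB_t$, refers to the metric $g(t)$.

The proof has three ingredients, each invariant under parabolic scaling. The
first says that a bound $|\Rm|\leq a/t$ can be continued for a little longer,
provided that $a$ is large compared with the degree of collapsing.

\begin{lemma}[Extension of curvature decay]\label{extension}
For each $w>0$ there is $a=a(w)\geq1$ with the following property. Consider a
flow, a point $x\in M$ and a time $s\in(0,T]$ such that
\begin{itemize}
\item[(a)] $|\Rm|_{g(t)}\leq a/t$ on $B_s(x,\sqrt s)$ for all $t\in[s/2,s]$;
\item[(b)] $\VolB_s(x,\rho)\geq w\rho^3$ for all $\rho\in(0,\sqrt s]$.
\end{itemize}
Then $|\Rm|_{g(t)}(x)\leq a/t$ for $s\leq t\leq\min\{T,(1+1/a)s\}$.
\end{lemma}

The other two ingredients supply hypothesis (b). They correspond to
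\cite[Lemmas 2.2 and 2.3]{ST1}.

\begin{lemma}[Persistence of lower Ricci bounds]\label{ricci}
For each $a\geq1$ there is $\tau_1=\tau_1(a)>0$ with the following property.
Consider a flow, $x\in M$, $r>0$ and $0<s\leq\min\{T,\tau_1r^2\}$. Assume that on
$B_0(x,r)$ we have $\Ric_{g(0)}\geq-r^{-2}$, and $|\Rm|_{g(t)}\leq a/t$ for
$t\in(0,s]$. Then
\[
\Ric_{g(t)}(x)\geq-22a\,r^{-2}\qquad\text{for all }t\in[0,s].
\]
\end{lemma}

We prove this with the quantity $\Ric+(\varepsilon t\Sc+\varepsilon')g$ used by
Simon \cite[\S5]{Simon}. The cut-off function is kept out of this tensor, and is
placed in a barrier for its lowest eigenvalue. The barrier argument is a short
special case of the local maximum principle of Lee and Tam
\cite[Theorem 1.1]{LT}; see also Flower \cite{Flower}.

\begin{lemma}[Persistence of volume]\label{volume}
For each $a\geq1$ and $v>0$ there is $\tau_2=\tau_2(a,v)>0$ with the following
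property. Consider a flow, $x\in M$, $r>0$ and $0<s\leq\min\{T,\tau_2r^2\}$.
Assume that $\VolB_0(x,r/4)\geq vr^3$, and that on $B_0(x,2r)$ we have
$\Ric_{g(t)}\geq-r^{-2}$ and $|\Rm|_{g(t)}\leq a/t$ for $t\in(0,s]$. Then
\[
B_t(x,r)\subset B_0(x,2r)\quad\text{and}\quad
\VolB_t(x,r)\geq \tfrac12vr^3\qquad\text{for all }t\in[0,s].
\]
\end{lemma}

A fixed set $\Omega$ loses volume at the rate $\int_\Omega\Sc$. The pointwise
bound $\Sc\leq 6a/t$ is not integrable in time, and this is the difficulty in
Lemma \ref{volume}. The main point of this paper is that the \emph{average} of
$\Sc$ is at most $C/\sqrt t$, which is integrable. This follows from a fact about
a single metric.

\begin{lemma}[The averaging lemma]\label{average}
Let $(M^3,g)$ be complete, let $\Omega\subset M$ be compact, and let $U$ be the
open $r$-neighbourhood of $\Omega$. Assume that $\Ric\geq-r^{-2}$ and
$|\Rm|\leq Q$ on $U$, where $Q\geq r^{-2}$, and that $\VolB(y,r)\geq vr^3>0$ for
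every $y\in\Omega$. Then
\[
\int_\Omega\Sc\;\leq\;C(v)\,\frac{\sqrt Q}{r}\,\Vol(U).
\]
\end{lemma}

The method of proof is that of Smith \cite{Smith}, who averaged over minimising
geodesics to obtain local bounds on $\int|\Ric|^q$, $q<1/2$, from a lower Ricci
bound. His theorem could also be used to prove Lemma \ref{volume}. The upper
curvature bound available here allows a shorter argument. Under lower
\emph{sectional} bounds, volume has been controlled along Ricci flow by means of
Petrunin's deeper estimate for $\int\Sc$ \cite{Petrunin}; see \cite{CRW,SW}. We
have not seen it observed that a weak estimate such as Lemma \ref{average} does
the same job under a lower Ricci bound.

The ingredients fit together as follows. Suppose that $|\Rm|\leq a/t$ on a ball up
to a small time $s$. Lemmas \ref{ricci} and \ref{volume} give hypothesis (b) at
time $s$. The admissible times and radii depend on $a$, but the volume ratio $w$
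does not. We may therefore choose $a=a(w)$ at the outset. Lemma \ref{extension}
then extends the decay to time $(1+1/a)s$, at the cost of a multiple of $\sqrt s$
in the radius. These costs form a geometric series. Iterations of this kind are
due to Hochard \cite{Hochard}, and were also used in \cite{ST2}.

Besides Hamilton's evolution equations \cite{Ham82} and textbook Riemannian
geometry, we quote four results. In each, the Ricci flows are complete and
three-dimensional.

\begin{itemize}
\item[(A)] \emph{The distance function} \cite[Lemma 8.3(a)]{P1}. Suppose that
$t_0>0$, that $\Ric_{g(t_0)}\leq2Q$ on $B_{t_0}(x,Q^{-1/2})$, and that
$d_{t_0}(x,p)>Q^{-1/2}$. Then near $(p,t_0)$ there is a smooth function
$D(y,t)\geq d_t(x,y)$, with equality at $(p,t_0)$, such that
$\heat D\geq-4\sqrt Q$ at $(p,t_0)$. (Perelman's constant is $10/3$.)

\item[(B)] \emph{Compactness} (\cite{HamC}, with Shi's estimates and \cite{CGT};
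see \cite[Appendix E]{KL} for this local form). Let $(M_i,g_i(t),x_i)$ be pointed
Ricci flows on $[-A_i,0]$, with $A_i\to\infty$. Suppose that $|\Rm|\leq1$ on
$B_{g_i(0)}(x_i,\sqrt{A_i})\times[-A_i,0]$ and that
$\VolB_{g_i(0)}(x_i,1)\geq w>0$. Then a subsequence converges smoothly, in the
pointed sense, to a complete Ricci flow on $(-\infty,0]$ with $|\Rm|\leq1$.

\item[(C)] \emph{Ancient solutions.} A Ricci flow on $(-\infty,0]$ with bounded
curvature has nonnegative sectional curvature \cite[Corollary 9.8]{CK}. If in
addition there is $w>0$ with $\VolB_t(y,\rho)\geq w\rho^3$ for all $y$, $t$ and
$\rho$, then it is flat. This is Perelman's theorem that $\kappa$-solutions have
zero asymptotic volume ratio \cite[\S11.4]{P1}.

\item[(D)] \emph{Pseudolocality} (\cite[\S10.3]{P1}, in the form proved by Lu
\cite{Lu}). For each $w>0$ there is $\delta=\delta(w)>0$ such that if a flow
satisfies $|\Rm|_{g(0)}\leq\rho^{-2}$ on $B_0(x,\rho)$ and
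$\VolB_0(x,\rho)\geq w\rho^3$, then $|\Rm|_{g(t)}(x)\leq(\delta\rho)^{-2}$ for
$0\leq t\leq\min\{T,(\delta\rho)^2\}$.
\end{itemize}

\section{Geodesics and nested balls}

The following estimate goes back to Hamilton \cite[\S17]{HamF} and Perelman
\cite[Lemma 8.3(b)]{P1}. It will control the loss of both distance and volume.

\begin{lemma}\label{geodesic}
Let $\gamma:[0,l]\to(M^3,g)$ be a minimising unit speed geodesic along which
$\Ric\leq2Q$, where $Q>0$. Then $\int_0^l\Ric(\dot\gamma,\dot\gamma)\leq8\sqrt Q$.
\end{lemma}

\begin{proof}
Put $\varphi(z)=\min\{1,\sqrt Q\,z,\sqrt Q\,(l-z)\}$. The second variation formula
gives $\int\varphi^2\Ric(\dot\gamma,\dot\gamma)\leq2\int(\varphi')^2$. The set
where $\varphi<1$ has length at most $2/\sqrt Q$, so
\[
\int_0^l\Ric(\dot\gamma,\dot\gamma)
\leq 2\int_0^l(\varphi')^2+2Q\int_0^l(1-\varphi^2)\leq4\sqrt Q+4\sqrt Q.\qedhere
\]
\end{proof}

We deduce the usual comparisons of balls, cf.\ \cite[\S3]{ST1}.

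\begin{lemma}[Nested balls]\label{balls}
Consider a flow, $x\in M$, $r>0$ and $s\in(0,T]$.
\begin{enumerate}
\item If $|\Rm|_{g(t)}\leq a/t$ on $B_0(x,r)$ for $t\in(0,s]$, then
$B_t(x,r-16\sqrt{at})\subset B_0(x,r)$ for $t\in[0,s]$.
\item If $\Ric_{g(t)}\geq-k$ on $B_0(x,r)$ for $t\in(0,s]$, then
$d_t(x,y)\leq e^{kt}d_0(x,y)$ for $y\in B_0(x,r)$ and $t\in[0,s]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, we may assume that $Z=M\setminus B_0(x,r)$ is nonempty. The
function $f(t)=d_t(x,Z)$ is Lipschitz, and $f(0)\geq r$. At a time $t\in(0,s)$
where $f$ is differentiable, take a $g(t)$-shortest geodesic $\gamma$ from $x$ to
$Z$. Apart from its endpoint, it lies in $B_0(x,r)$. The length of $\gamma$ is at
least $f$ at all times, with equality at time $t$. The two derivatives therefore
agree at $t$, and Lemma \ref{geodesic} gives
$f'(t)=-\int_\gamma\Ric(\dot\gamma,\dot\gamma)\geq-8\sqrt{a/t}$. Integrating,
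$f(t)\geq r-16\sqrt{at}$.

For the second part, apply the inequality $g(t)\leq e^{2kt}g(0)$ along a
$g(0)$-minimising geodesic from $x$ to $y$.
\end{proof}

\section{Extending curvature decay -- proof of Lemma \ref{extension}}

The compactness argument below is essentially that of \cite[Corollary 11.5]{P1}.

\begin{proof}[Proof of Lemma \ref{extension}]
Suppose that for some $w$ the statement fails for every positive integer $a$, and
let $g_a(t)$, $x_a$, $s_a$ be counterexamples. Put $Q_a=2a/s_a$ and
$\hat g_a(t)=Q_a\,g_a(s_a+t/Q_a)$. The hypotheses give
\begin{gather*}
|\Rm|_{\hat g_a(t)}\leq1\quad\text{on }B_{\hat g_a(0)}(x_a,\sqrt{2a})
\text{ for }t\in[-a,0],\\
\VolB_{\hat g_a(0)}(x_a,\rho)\geq w\rho^3\quad\text{for }0<\rho\leq\sqrt{2a}.
\end{gather*}
For $t\leq(1+1/a)s_a\leq2s_a$ we have $a/t\geq Q_a/4$. The failure of the
conclusion thus gives a time $t_a\in(0,2]$ with
\begin{equation}\label{failure}
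|\Rm|_{\hat g_a(t_a)}(x_a)>\tfrac14 .
\end{equation}

By (B), a subsequence converges for $t\leq0$ to a complete ancient Ricci flow
$(N,g(t),x)$ with $|\Rm|\leq1$, and $\VolB_0(x,\rho)\geq w\rho^3$ for all
$\rho>0$. By (C), its curvature is nonnegative. Fix $t<0$. Volumes of fixed sets
decrease in time, and Lemma \ref{geodesic} gives $d_t\leq d_0+8|t|$, as in the
proof of Lemma \ref{balls}. Hence $\VolB_t(x,\rho+8|t|)\geq w\rho^3$ for all
$\rho$. Letting $\rho\to\infty$ and using Bishop--Gromov, we find that every ball,
at every time, has volume ratio at least $w$. By (C) again, the limit is flat.

Now take $\delta=\delta(w)$ from (D) and put $\rho=2/\delta$. For large $a$ in the
subsequence, the ball $B_{\hat g_a(0)}(x_a,\rho)$ has volume at least $w\rho^3$,
and $|\Rm|_{\hat g_a(0)}\leq\rho^{-2}$ on it. Since $t_a\leq4=(\delta\rho)^2$,
(D) gives $|\Rm|_{\hat g_a(t_a)}(x_a)\leq1/4$. This contradicts \eqref{failure}.
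\end{proof}

\section{Local lower Ricci bounds -- proof of Lemma \ref{ricci}}

\begin{proof}[Proof of Lemma \ref{ricci}]
Scale so that $r=1$, and write $B=B_0(x,1)$ and $b=105a$. We take $\tau_1$ small
enough that $bs\leq1$ and $16\sqrt{as}\leq1/4$, and impose one more restriction at
the end. Let $\lambda\leq\mu\leq\nu$ be the eigenvalues of $\Ric$. Put
$\ell=-\lambda$ and $S=\mu+\nu$, so that $\Sc=S-\ell$ and $S\geq-2\ell$. Define
\[
u=\ell-3t\Sc-2-bt .
\]
On $\overline B$ we have $u(\cdot,0)\leq-1$. Since $|\ell|\leq2a/t$ and
$|t\Sc|\leq6a$ there for $t\in(0,s]$, we also have
\begin{equation}\label{ubounds}
\ell\leq u+21a\qquad\text{and}\qquad u\leq 3a/t .
\end{equation}

\medskip\noindent\textbf{Step one: a differential inequality.}
Let $(p,t_0)\in B\times(0,s]$ be a point at which $u>0$. We claim that nearby there
is a smooth function $\tilde u\leq u$, with equality at $(p,t_0)$, such that
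\begin{equation}\label{usub}
\heat\tilde u\leq\frac{5a}{t_0}\,u\qquad\text{at }(p,t_0).
\end{equation}
Take a unit eigenvector $e$ for $\lambda$ at $(p,t_0)$. Extend it to a
time-independent vector field by $g(t_0)$-parallel transport along geodesics from
$p$. The smooth function $\tilde\lambda=\Ric(e,e)/g(e,e)$ is at least $\lambda$,
with equality at $(p,t_0)$. At that point Hamilton's evolution equations give
\[
\heat\tilde\lambda=(\mu-\nu)^2+\lambda(\mu+\nu)\geq-\ell S,
\qquad \heat\Sc=2|\Ric|^2 .
\]
Define $\tilde u$ by replacing $\ell$ with $-\tilde\lambda$ in the formula for $u$.

We compute at $(p,t_0)$, writing $t$ for $t_0$. We have $\ell>0$, because
$\Ric\geq0$ would force $u<0$. Therefore
\[
2|\Ric|^2\geq2\ell^2+S^2=\Sc S+\ell(2\ell+S)\geq\Sc S,
\]
and so
\begin{align*}
\heat\tilde u&\leq\ell S-3t\Sc S-3(S-\ell)-b\\
&=uS-(1-bt)S+3\ell-b\\
&\leq uS+5\ell-b\\
&\leq(S+5)u .
\end{align*}
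The third line uses $0\leq1-bt\leq1$ and $-S\leq2\ell$. The fourth uses
\eqref{ubounds} and $b=5\cdot21a$. Since $S+5\leq5a/t$, this proves \eqref{usub}.

\medskip\noindent\textbf{Step two: a barrier.}
Fix a smooth nonincreasing function $\phi:\mathbb R\to[0,1]$ that equals $1$ on
$(-\infty,1/2]$ and is positive exactly on $(-\infty,1)$. Put
\[
k=5a+1,\qquad m=4(k+1),\qquad \rho(y,t)=d_t(x,y)+16\sqrt{at}.
\]
On $(-\infty,1)$ the function $G=\phi^{-m}$ satisfies $G'\geq0$ and
$|G''|\leq C\phi^{-2}G$, with $C=C(a)\geq1$. We claim that
\begin{equation}\label{barrier}
\phi(\rho)^m\,u<t^k\qquad\text{on }\overline B\times(0,s].
\end{equation}
This gives the lemma: at $x$ we have $\phi(\rho)=1$, so $u<1$, and $\ell\leq22a$ by
\eqref{ubounds}.

Inequality \eqref{barrier} holds for small $t$, because then $u<0$ on the compact
set $\overline B$. If it fails, let $t_0$ be the first time at which equality
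holds at some point $p\in\overline B$. Then $u>0$ and $\rho<1$ at $(p,t_0)$, so
$p\in B$ by Lemma \ref{balls}. Near $(p,t_0)$ and for $t\leq t_0$ we have
$u\leq F:=t^kG(\rho)$, with equality at $(p,t_0)$. At this point \eqref{ubounds}
gives $\phi(\rho)^{-m}\leq3a\,t_0^{-k-1}$, and by the choice of $m$,
\begin{equation}\label{phibound}
\phi(\rho)^{-2}\leq3a\,t_0^{-1/2}.
\end{equation}

We next find a smooth function $\tilde F\geq F$ near $(p,t_0)$, with equality at
$(p,t_0)$, such that
\begin{equation}\label{Fsuper}
\heat\tilde F\geq\Big(\frac k{t_0}-C\phi(\rho)^{-2}\Big)F\qquad\text{at }(p,t_0).
\end{equation}
If $\rho(p,t_0)<1/2$, then $F=t^k$ nearby and we take $\tilde F=F$. Otherwise
$d_{t_0}(x,p)\geq1/4>\sqrt{t_0/a}$. Also $B_{t_0}(x,1/4)\subset B$ by Lemma
\ref{balls}, so (A) applies with $Q=a/t_0$ and gives a function $D$. Put
$\tilde\rho=D+16\sqrt{at}$. At $(p,t_0)$ we have $\heat\tilde\rho\geq0$, and
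$|\nabla\tilde\rho|\leq1$ because $D$ touches a $1$-Lipschitz function from above.
The function $\tilde F=t^kG(\tilde\rho)$ then satisfies \eqref{Fsuper}, because
\[
\heat\tilde F=\frac kt\tilde F
+t^k\big(G'(\tilde\rho)\heat\tilde\rho-G''(\tilde\rho)|\nabla\tilde\rho|^2\big).
\]

Near $(p,t_0)$, the function $\tilde u-\tilde F$ is nonpositive for $t\leq t_0$, and
it vanishes at $(p,t_0)$. By \eqref{usub}, \eqref{Fsuper} and \eqref{phibound}, at
that point
\[
0\leq\heat(\tilde u-\tilde F)\leq\Big(-\frac1{t_0}+\frac{3aC}{\sqrt{t_0}}\Big)F .
\]
This is impossible if we take $\tau_1<(3aC)^{-2}$.
\end{proof}

\section{Proof of the main theorem}

We may assume that $\sigma\leq1$ and that the flow is defined on $[0,T]$. Put
\[
\cB_\alpha=B_0(x_0,1+\alpha\sigma),\qquad r_0=\min\{\sigma/8,K^{-1/2}\}.
\]

\medskip\noindent\textbf{Step one: choice of constants.}
There is $v=v(v_0,K,\sigma)>0$ such that for all $y\in\cB_{1/2}$ and
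$r\in(0,r_0]$,
\begin{equation}\label{initial}
\Ric_{g(0)}\geq-r^{-2}\ \text{ on }B_0(y,r),\qquad \VolB_0(y,r)\geq vr^3 .
\end{equation}
The Ricci bound is immediate. For the volume bound, choose points
$x_0=z_0,z_1,\dots,z_N=y$ on a minimising $g(0)$-geodesic, with gaps at most
$\sigma/8$ and $N\leq13/\sigma$. Then
$B_0(z_i,\sigma/8)\subset B_0(z_{i+1},\sigma/4)\subset\cB_1$. Bishop--Gromov now
bounds $\VolB_0(z_i,\sigma/8)$ from below for $i=0,1,\dots,N$ in turn, and one more
application gives \eqref{initial}.

With $a(\cdot)$, $\tau_1$ and $\tau_2$ as in Lemmas \ref{extension}, \ref{ricci}
and \ref{volume}, define in order
\[
w=\frac v{256},\quad a=a(w),\quad \varepsilon=\frac1{\sqrt{88a}}<\frac19,\quad
\tau=\min\Big\{\frac{\tau_1(a)}4,\ \varepsilon^2\tau_2\Big(a,\frac v{64}\Big),\
\varepsilon^2\Big\}.
\]

\medskip\noindent\textbf{Step two: consequences of curvature decay.}
\emph{Let $y\in\cB_{1/2}$, $r\in(0,r_0]$ and $0<s\leq\min\{T,\tau r^2\}$. If
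$|\Rm|_{g(t)}\leq a/t$ on $B_0(y,r)$ for $t\in(0,s]$, then}
\begin{itemize}
\item[(i)] $\Ric_{g(t)}\geq-(\varepsilon r)^{-2}$ \emph{on} $B_0(y,r/2)$ \emph{for}
$t\in[0,s]$;
\item[(ii)] $\VolB_t(y,\rho)\geq w\rho^3$ \emph{for} $\rho\in(0,\varepsilon r]$
\emph{and} $t\in[0,s]$;
\item[(iii)] $|\Rm|_{g(t)}(y)\leq a/t$ \emph{for} $0<t\leq\min\{T,(1+1/a)s\}$.
\end{itemize}
For (i), apply Lemma \ref{ricci} with radius $r/2$ at each point of $B_0(y,r/2)$.
By (i) and \eqref{initial}, Lemma \ref{volume} applies at $y$ with radius
$\varepsilon r$ and with $v/64$ in place of $v$. It gives
\[
B_t(y,\varepsilon r)\subset B_0(y,r/2),\qquad
\VolB_t(y,\varepsilon r)\geq2w(\varepsilon r)^3 .
\]
The unit ball in the model space with $\Ric\equiv-1$ has less than twice the
Euclidean volume, so (ii) follows from (i) and Bishop--Gromov. Finally,
$\sqrt s\leq\varepsilon r$, so both hypotheses of Lemma \ref{extension} hold at
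$y$. That lemma gives (iii).

\medskip\noindent\textbf{Step three: curvature decay.}
Call $(y,t)\in M\times(0,T]$ \emph{bad} if $|\Rm|_{g(t)}(y)>a/t$. Put
\[
\theta=(1+1/a)^{-1},\qquad T_1=\tau r_0^2(1-\sqrt\theta)^2 .
\]
Suppose that $(y,t)$ is bad, with $y\in\cB_{1/2}$ and $t\leq T_1$. Then (iii) fails
for $r=\sqrt{t/\tau}$ and $s=\theta t$. Hence there is another bad point $(y',t')$
with
\[
t'\leq\theta t\qquad\text{and}\qquad d_0(y,y')<\sqrt{t/\tau}.
\]
If we start from a bad point in $\cB_{1/4}\times(0,T_1]$ and repeat this, the total
distance travelled is at most
\[
\sum_{j\geq0}\sqrt{\theta^jT_1/\tau}=r_0\leq\sigma/8 .
\]
So we never leave $\cB_{1/2}$, and the process continues forever. It produces bad
points $(y_j,t_j)$ with $t_j\to0$, at which $|\Rm|>a/t_j\to\infty$. This is
impossible. Therefore $|\Rm|_{g(t)}\leq a/t$ on $\cB_{1/4}$ for
$0<t\leq\min\{T,T_1\}$.

\medskip\noindent\textbf{Step four: the three conclusions.}
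Step two now applies at every $y\in\cB_{1/8}$, with $r=r_0$ and $s=\min\{T,T_1\}$.
Put $\rho_0=\varepsilon r_0$, $\tilde K=\rho_0^{-2}$ and $c_0=a$. For all
$y\in\cB_{1/8}$ and $t\in(0,s]$ we obtain
\begin{equation}\label{all}
|\Rm|_{g(t)}(y)\leq c_0/t,\qquad \Ric_{g(t)}(y)\geq-\tilde K,\qquad
\VolB_t(y,\rho_0)\geq w\rho_0^3 .
\end{equation}
By Bishop--Gromov there is $\rho_1=\rho_1(K)\in(0,1)$ such that
$\Omega=\overline{B_0(x_0,\rho_1)}$ has $\Vol_0(\Omega)\geq3v_0/4$. By Lemma
\ref{balls} we can choose $\tilde T=\tilde T(v_0,K,\sigma)\in(0,T_1]$ so that for
$t\leq\min\{T,\tilde T\}$,
\[
\Omega\subset B_t(x_0,1)\subset B_t(x_0,1+\sigma/16)\subset\cB_{1/8}.
\]
Conclusions 2 and 3 follow from \eqref{all}, on both $B_t(x_0,1)$ and $B_0(x_0,1)$.

Since $\rho_0<\sigma/16$, the $g(t)$-neighbourhood of $\Omega$ of radius $\rho_0$
lies in $B_t(x_0,1+\sigma/16)$. Bishop--Gromov bounds the volume of this ball in
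terms of $\tilde K$. Also $t\leq T_1\leq\rho_0^2$. By \eqref{all} we may apply Lemma
\ref{average} with $r=\rho_0$ and $Q=a/t$, which gives
\[
\frac d{dt}\Vol_t(\Omega)=-\int_\Omega\Sc\geq-\frac{C(v_0,K,\sigma)}{\sqrt t}.
\]
Thus $\Vol_t(\Omega)\geq3v_0/4-2C\sqrt t\geq v_0/2$, once $\tilde T$ has been
reduced. As $\Omega$ lies in both $B_t(x_0,1)$ and $B_0(x_0,1)$, this gives both
forms of Conclusion 1.\qed

\section{Non-collapsing from the geodesic flow -- proof of Lemmas \ref{volume} and
\ref{average}}

It remains to control the volume. We first show how the averaging lemma does this.

\begin{proof}[Proof of Lemma \ref{volume}, assuming Lemma \ref{average}]
Scale so that $r=1$. Put $\Omega=\overline{B_0(x,1/4)}$ and $V(t)=\Vol_t(\Omega)$, so
that $V(0)\geq v$. Take $\tau_2$ small enough that $e^s<2$ and
$16\sqrt{as}\leq1/2$. For $t\in[0,s]$, Lemma \ref{balls} gives
\[
\Omega\subset B_t(x,1/2),\qquad B_t(x,3/2)\subset B_0(x,2).
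\]
In particular $\Omega\subset B_t(y,1)$ for every $y\in\Omega$. The
$g(t)$-neighbourhood of $\Omega$ of radius $1$ lies in $B_t(x,3/2)$, where the
curvature hypotheses hold, so its volume is bounded by a universal constant. As
long as $V(t)\geq v/2$, Lemma \ref{average} applies with $Q=a/t$ and with $v/2$ in
place of $v$, and gives
\[
V'(t)=-\int_\Omega\Sc\geq-C(v)\sqrt{a/t}.
\]
Up to the first time at which $V=v/2$, we therefore have
$V(t)\geq v-2C(v)\sqrt{at}$. If $2C(v)\sqrt{a\tau_2}<v/2$, there is no such time in
$[0,s]$. Hence $\VolB_t(x,1)\geq V(t)\geq v/2$.
\end{proof}

The idea behind Lemma \ref{average} is the following. At a non-collapsed point, a
definite proportion of all directions start minimising geodesics of a definite
length. Because $\Ric$ is bounded below, these directions detect a definite
proportion of the scalar curvature. But Lemma \ref{geodesic} limits the Ricci
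curvature that a minimising geodesic can meet.

\begin{proof}[Proof of Lemma \ref{average}]
Scale so that $r=1$ and $Q\geq1$. The form $h=\Ric+g$ is nonnegative on $U$. By
Bishop--Gromov we can fix $L=L(v)\in(0,1)$ so that $\VolB(y,L)\leq v/2$ for all
$y\in\Omega$. Let $SM$ be the unit tangent bundle, and let $\gamma_\xi$ be the
geodesic with initial velocity $\xi\in SM$. Consider the compact set
\[
E=\{\xi\in SM:\ \gamma_\xi(0)\in\Omega\text{ and }\gamma_\xi|_{[0,L]}
\text{ is minimising}\}.
\]
Write $E_y$ for its fibre over $y$, and $|E_y|$ for the area of this subset of the
unit sphere. Define $f:SM\to[0,\infty)$ by $f(\xi)=h(\xi,\xi)$ on $E$ and $f=0$
elsewhere. We estimate the integral of $f$ with respect to Liouville measure from
both sides.

\medskip\noindent\emph{Lower bound.}
Let $y\in\Omega$. Each point of $B(y,1)\setminus B(y,L)$ lies on a minimising
geodesic that leaves $y$ in a direction belonging to $E_y$. Bishop's bound for the
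volume element in polar coordinates gives
\[
\frac v2\leq\Vol\big(B(y,1)\setminus B(y,L)\big)
\leq|E_y|\int_0^12\sinh^2(z/\sqrt2)\,dz\leq\frac{|E_y|}2 .
\]
So $|E_y|\geq v$. For any unit vector $e\in T_yM$, the band
$\{|\langle\xi,e\rangle|<v/(8\pi)\}$ in the unit sphere has area $v/2$. Hence
\[
\int_{E_y}\langle\xi,e\rangle^2\,d\xi\geq c:=\frac v2\Big(\frac v{8\pi}\Big)^2 .
\]
Apply this to an orthonormal basis of eigenvectors of $h$. The eigenvalues are
nonnegative, so $\int_{E_y}f\geq c\operatorname{tr}h\geq c\,\Sc(y)$. Integrating over
$y\in\Omega$,
\begin{equation}\label{lower}
c\int_\Omega\Sc\leq\int_{SM}f .
\end{equation}

\medskip\noindent\emph{Upper bound.}
For $\xi\in SM$ put $I(\xi)=\int_0^Lf(\dot\gamma_\xi(z))\,dz$. If $I(\xi)\neq0$, there
is a least $z_0\in[0,L]$ with $\dot\gamma_\xi(z_0)\in E$. Since $L<1$, the base point
of $\xi$ then lies in $U$. Moreover $\gamma_\xi|_{[z_0,z_0+L]}$ is minimising and
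lies in $U$, where $h\geq0$. By Lemma \ref{geodesic},
\[
I(\xi)\leq\int_{z_0}^{z_0+L}h(\dot\gamma_\xi,\dot\gamma_\xi)\,dz
\leq8\sqrt Q+L\leq9\sqrt Q .
\]
The geodesic flow preserves Liouville measure, so
\begin{equation}\label{upper}
L\int_{SM}f=\int_{SM}I\leq9\sqrt Q\cdot4\pi\Vol(U).
\end{equation}
Together, \eqref{lower} and \eqref{upper} prove the lemma with $C(v)=36\pi/(cL)$.
\end{proof}

\end{document}
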